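\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathbf d}
\newcommand{\rr}{\mathbf r}
\newcommand{\m}{^{-1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Admissible extensions and permutations]{Admissible extensions of semilattices of groups and conjugation by permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M30; Secondary 20M18, 16S35, 16W22.}
\keywords{Admissible extension, twisted partial action, Sieben twisted module, inverse semigroup}

\begin{abstract}
We give a short proof of the theorem of Dokuchaev and Khrypchenko that the admissible extensions of a semilattice of groups by a group $G$ are, up to equivalence, the crossed products by twisted partial actions of $G$. An order-preserving transversal extends to a family of permutations indexed by $G$. The twisted partial action is then given by Schreier's formulas, and its identities hold by cancellation. From this we also deduce their correspondence between twisted partial actions and Sieben twisted modules over $E$-unitary inverse semigroups.
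\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be an extension of a group $A$ by a group $G$, and choose $u_x\in U$ over each $x\in G$, with $u_1=1$. O.~Schreier's description of $U$ rests on the formulas
\begin{align}\label{eq-Schreier}
 \theta_x(a)=u_xau_x\m,\qquad w_{x,y}=u_xu_yu_{xy}\m,
\end{align}
and the identities relating $\theta$ and $w$ are checked by cancellation. H.~Lausch~\cite{Lausch} developed an analogous theory for extensions of a semilattice of groups by an inverse semigroup, in which twisted modules take the place of $(\theta,w)$. A stronger normalization of the twisting, tied to order-preserving transversals, appears in the work of N.~Sieben~\cite{Sieben}. Another generalization of $(\theta,w)$ is R.~Exel's twisted partial action of a group~\cite{Exel}, whose algebraic version was studied in~\cite{DES1,DES2}.

M.~Dokuchaev and M.~Khrypchenko connected these notions. They proved that every admissible extension of a semilattice of groups $A$ by a group $G$ is equivalent to a crossed product $A*_\Theta G$ by a twisted partial action~\cite[Theorem 6.12]{DK}. They also proved that twisted partial actions on $A$ correspond bijectively to Sieben twisted modules over $E$-unitary inverse semigroups, in a way that respects equivalence~\cite[Theorem 9.3]{DK}. These results underlie the interpretations of partial cohomology in~\cite{DK2,DKM}.

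The difficulty is that $U$ need not contain elements which can serve as the $u_x$. The proof in~\cite{DK} therefore passes from $U$ to a twisted module and assembles $\theta_x$ and $w_{x,y}$ from pieces defined on the group components of $A$. Six lemmas show that the pieces fit together and satisfy the axioms, after which two crossed products have to be compared.

We find the $u_x$ outside $U$. Once $U$ is represented by partial bijections, the values of an order-preserving transversal over $x$ are restrictions of a single permutation $u_x$ (Lemma~\ref{lem-perm}). Formulas~\eqref{eq-Schreier} then apply as they stand, and they prove the first theorem with no use of twisted modules (Theorem~\ref{thrm-ext}). In Sections~\ref{sec-mod-ext} and~\ref{sec-act-mod} we pass from modules to extensions and from actions to modules, both by substitution in the axioms. This gives the converse of the first theorem (Corollary~\ref{cor-converse}) and the second theorem (Theorem~\ref{thrm-corr}), where Lemma~\ref{lem-perm} takes care of the equivalences too. Only the textbook facts recalled in Section~\ref{sec-inv} are used without proof.

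Several ingredients have earlier sources. Implementing a twisted partial action by elements of a larger object is the method of~\cite{Exel,DES1} for $C^*$-algebraic bundles and graded algebras. Joining compatible elements of an inverse semigroup goes back to B.~Schein~\cite{Schein}. Enlarging a set so that partial bijections extend to permutations is a standard device in the theory of factorizable inverse semigroups~\cite{CH}. The closest work is that of \'A.~Budai and M.~B.~Szendrei, known to us only through the abstracts~\cite{BS1,BS2}. They announce that an extension $U$ is admissible exactly when the induced congruence on Schein's semigroup of permissible subsets of $U$ is a Billhardt congruence. The union formed in the proof of Lemma~\ref{lem-perm} is a concrete form of such a subset. What we add is to make these unions invertible and to derive both theorems from this. Proposition~\ref{prop-Lausch} is a case of Lausch's construction, Lemma~\ref{lem-base} is a known description of $E$-unitary inverse semigroups~\cite{PR,KL}, and formulas~\eqref{eq-D}, \eqref{eq-Lambda} and~\eqref{eq-g} come from~\cite{DK}. In particular, the correspondence obtained here is the one of~\cite{DK}.

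\section{Inverse semigroups and multipliers}\label{sec-inv}

Our reference for inverse semigroups is~\cite{Lawson}. A semigroup $S$ is inverse if and only if its idempotents commute and $s\in sSs$ for all $s\in S$. We write $E(S)$ for its set of idempotents, $\dd(s)=s\m s$ and $\rr(s)=ss\m$. The natural partial order is given by
$$
 s\le t\ \Leftrightarrow\ s\in E(S)t\ \Leftrightarrow\ s\in tE(S)\ \Leftrightarrow\ s=\rr(s)t\ \Leftrightarrow\ s=t\dd(s),
$$
and it is compatible with products and inverses. In the inverse monoid $\cI(X)$ of partial bijections of a set $X$, composed from right to left, $s\le t$ means that $s$ is a restriction of $t$. By the Wagner--Preston theorem, every inverse semigroup embeds in some $\cI(X)$.

An epimorphism $\kappa$ from an inverse semigroup $S$ onto a group $G$ is \emph{idempotent pure} if $\kappa\m(1)=E(S)$. Given such a $\kappa$, we put $S_x=\kappa\m(x)$.

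\begin{lem}\label{lem-compat}
 If $s,t\in S_x$, then $s\dd(t)=t\dd(s)$ and $\rr(t)s=\rr(s)t$. In particular, $s$ is determined by $\kappa(s)$ and $\rr(s)$.
\end{lem}
\begin{proof}
 Since $st\m$ is idempotent, $s\dd(t)=(st\m)t\le t$. Hence $s\dd(t)=t\dd(s\dd(t))=t\dd(s)$. The second equality is dual.
\end{proof}

Thus $\kappa(s)=\kappa(t)$ if and only if $s$ and $t$ have a common lower bound, that is, $\ker\kappa$ is the minimum group congruence $\sigma$. By definition, $S$ is \emph{$E$-unitary} when $S\to S/\sigma$ is idempotent pure. So $\kappa$ exists precisely when $S$ is $E$-unitary, and it is then unique up to an isomorphism of $G$.

Throughout the paper $A$ is a \emph{semilattice of groups}, that is, an inverse semigroup whose idempotents are central, and $E=E(A)$. It is the disjoint union of the groups $A_e=\{a\in A\mid\rr(a)=e\}$, $e\in E$, and $A_eA_{e'}\subseteq A_{ee'}$. The ideals of $A$ are the unions of the $A_e$ over ideals of $E$, and the product of two ideals is their intersection. All ideals are assumed to be non-empty.

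A \emph{multiplier} $w$ of an ideal $I$ is a pair of maps $a\mapsto wa$, $a\mapsto aw$ from $I$ to $I$ with $w(ab)=(wa)b$, $(ab)w=a(bw)$ and $a(wb)=(aw)b$. Multipliers form a monoid under composition.

\begin{lem}\label{lem-mult}
 Let $w$ be an invertible multiplier of an ideal $I$ of $A$ and let $e\in E(I)$. Then $c=ew=we$ belongs to $A_e$, and $w^{\pm1}$ acts on $eA$, on either side, as multiplication by $c^{\pm1}$.
\end{lem}
\begin{proof}
 As $e$ is central, $ew=e(ew)=(ew)e=e(we)=(we)e=we$. For $a\in eA$ we get $wa=w(ea)=ca$ and $aw=(ae)w=ac$. The same applies to $w\m$ and $c'=ew\m$. Hence $c,c'\in eA$ satisfy $cc'=c'c=e$.
\end{proof}

\section{Extensions and twisted partial actions}\label{sec-defs}

The definitions are those of~\cite{DK}, except that we treat the embedding of $A$ in an extension as an inclusion.

An \emph{extension of $A$ by an inverse semigroup $S$} is an inverse semigroup $U\supseteq A$ with an epimorphism $\pi:U\to S$ which is injective on idempotents and satisfies $\pi\m(E(S))=A$. Then $E(U)=E$, and we identify $E(S)$ with $E$ by means of $\pi$. With this convention
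$$
 \dd(\pi(v))=\dd(v),\qquad \rr(\pi(v))=\rr(v),\qquad \pi\m(e)=A_e
$$
for $v\in U$ and $e\in E$. A \emph{transversal} of $\pi$ is a map $\rho:S\to U$ with $\pi\circ\rho=\id_S$ and $\rho(e)=e$ for $e\in E$.

\begin{defn}
 An \emph{extension of $A$ by a group $G$} is an inverse semigroup $U\supseteq A$ with an epimorphism $j:U\to G$ such that $j\m(1)=A$. Two of them are \emph{equivalent} if there is an isomorphism between them which fixes $A$ pointwise and commutes with the maps onto $G$. The extension is \emph{admissible} if $j$ is a composite of epimorphisms $U\overset{\pi}{\to}S\overset{\kappa}{\to}G$, where $\pi$ makes $U$ an extension of $A$ by $S$ and has an order-preserving transversal.
\end{defn}

Here $\kappa$ is necessarily idempotent pure, because $j\m(1)=A=\pi\m(E(S))$.

\begin{defn}
 A \emph{twisted partial action} $\Theta=(\theta,w)$ of $G$ on $A$ consists of isomorphisms $\theta_x:\cD_{x\m}\to\cD_x$ between ideals of $A$ and invertible multipliers $w_{x,y}$ of $\cD_x\cD_{xy}$, such that for all $x,y,z\in G$:
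 \begin{enumerate}
  \item[(P1)] $\cD_1=A$ and $\theta_1=\id_A$;
  \item[(P2)] $\theta_x(\cD_{x\m}\cD_y)=\cD_x\cD_{xy}$;
  \item[(P3)] $\theta_x(\theta_y(a))=w_{x,y}\theta_{xy}(a)w_{x,y}\m$ for $a\in\cD_{y\m}\cD_{y\m x\m}$;
  \item[(P4)] $w_{1,x}$ and $w_{x,1}$ are the identity multiplier of $\cD_x$;
  \item[(P5)] $\theta_x(aw_{y,z})w_{x,yz}=\theta_x(a)w_{x,y}w_{xy,z}$ for $a\in\cD_{x\m}\cD_y\cD_{yz}$.
 \end{enumerate}
\end{defn}

The expressions in (P3) and (P5) make sense by (P2) and Lemma~\ref{lem-mult}. The further requirement in~\cite{DK}, that the $\cD_x$ be idempotent and commute, holds for all ideals of $A$.

The \emph{crossed product} $A*_\Theta G$ is the set of symbols $a\delta_x$, where $x\in G$ and $a\in\cD_x$, with the product
$$
 a\delta_x\cdot b\delta_y=\theta_x(\theta_x\m(a)b)w_{x,y}\delta_{xy}.
$$
We identify $a\in A$ with $a\delta_1$ and put $j(a\delta_x)=x$. That this is always an extension of $A$ by $G$ will be proved in Corollary~\ref{cor-converse}, and is not needed before then.

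\section{From admissible extensions to twisted partial actions}\label{sec-ext-act}

Let $U$ be an admissible extension of $A$ by $G$, with $j=\kappa\circ\pi$ as above. Embed $U$ in some $\cI(X)$ and put $Y=X\sqcup Z$, where $Z$ is an infinite set with $|Z|\ge|X|$. We calculate in $\cI(Y)$, which contains $U$.

\begin{lem}\label{lem-perm}
 For every order-preserving transversal $\rho$ of $\pi$ there are permutations $u_x$ of $Y$, $x\in G$, such that $u_1=\id_Y$ and $\rho(s)\le u_x$ for all $s\in S_x$. In other words, $\rho(s)=\rr(s)u_x=u_x\dd(s)$.
\end{lem}
\begin{proof}
 For $e\in E$ we have $\rho(se)\le\rho(s)$, so $\rho(se)=\rho(s)\dd(se)=\rho(s)e$. Dually, $\rho(es)=e\rho(s)$. Applying $\rho$ to the equalities of Lemma~\ref{lem-compat}, we obtain
 $$
  \rho(s)\dd(t)=\rho(t)\dd(s),\qquad \rr(t)\rho(s)=\rr(s)\rho(t)\qquad(s,t\in S_x).
 $$
 Thus $\rho(s)$ and $\rho(t)$ agree wherever both are defined, and so do their inverses. The union of the $\rho(s)$, $s\in S_x$, is therefore a partial bijection of $X$. The complements in $Y$ of its domain and of its range both have cardinality $|Z|$, so it extends to a permutation $u_x$ of $Y$. For $x=1$ all the $\rho(s)$ are idempotent, and we take $u_1=\id_Y$.
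\end{proof}

\begin{rem}\label{rem-perm-mult}
 Let $I$ be an ideal of $A$ and $w$ a permutation of $Y$. Suppose that for each $e\in E(I)$ some $c_e\in A_e$ satisfies $c_e\le w$. Then left and right multiplication by $w$ form an invertible multiplier of $I$, and $ew=c_e$.
\end{rem}
\noindent Indeed, $c_e=ew=we$, so $wA_e=c_eA_e=A_e$ and likewise $A_ew=A_e$. Hence multiplication by $w^{\pm1}$ preserves $I$, and the multiplier axioms are cases of associativity in $\cI(Y)$.

\begin{thrm}[{\cite[Theorem 6.12]{DK}}]\label{thrm-ext}
 Every admissible extension $U$ of a semilattice of groups $A$ by a group $G$ is equivalent to $A*_\Theta G$ for some twisted partial action $\Theta$ of $G$ on $A$.
\end{thrm}
\begin{proof}
 Take $\rho$ and $u_x$ as in Lemma~\ref{lem-perm} and put
 \begin{align}\label{eq-D}
  \cD_x=\bigsqcup_{s\in S_x}A_{\rr(s)},\quad\text{so that}\quad\cD_{x\m}=\bigsqcup_{s\in S_x}A_{\dd(s)}.
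 \end{align}
 The unions are disjoint by Lemma~\ref{lem-compat}. They are ideals, since $e\rr(s)=\rr(es)$, and $\cD_1=A$. Define
 $$
  \theta_x(a)=u_xau_x\m\quad(a\in\cD_{x\m}),\qquad w_{x,y}=u_xu_yu_{xy}\m.
 $$

 For $s\in S_x$ and $a\in A$ we have
 \begin{align}\label{eq-theta-rho}
  \theta_x(\dd(s)a)=u_x\dd(s)\,a\,\dd(s)u_x\m=\rho(s)a\rho(s)\m.
 \end{align}
 Conjugations by $\rho(s)$ and $\rho(s)\m$ are mutually inverse bijections between the fibres $A_{\dd(s)}$ and $A_{\rr(s)}$ of $\pi$. So $\theta_x$ maps $\cD_{x\m}$ onto $\cD_x$, and it is an isomorphism, being a conjugation by a permutation. If $\dd(s)\in\cD_y$, say $\dd(s)=\rr(t)$ with $t\in S_y$, then $\rr(s)=\rr(st)\in\cD_{xy}$. The same argument applied to $s\m$ shows that $\rr(s)\in\cD_{xy}$ implies $\dd(s)\in\cD_y$. This proves (P2).

 Since always $\rr(st)\le\rr(s)$, it also follows that the idempotents of $\cD_x\cD_{xy}$ are exactly the $\rr(st)$ with $s\in S_x$, $t\in S_y$. The element $\rho(s)\rho(t)\rho(st)\m$ lies in $\pi\m(\rr(st))=A_{\rr(st)}$ and is a restriction of $w_{x,y}$. By Remark~\ref{rem-perm-mult}, $w_{x,y}$ is an invertible multiplier of $\cD_x\cD_{xy}$, and
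 \begin{align}\label{eq-w-rho}
  \rr(st)w_{x,y}=\rho(s)\rho(t)\rho(st)\m.
 \end{align}
 Now (P1) and (P4) hold because $u_1=\id_Y$. Both sides of (P3) cancel to $u_xu_yau_y\m u_x\m$, and both sides of (P5) cancel to $u_xau_yu_zu_{xyz}\m$. Thus $\Theta=(\theta,w)$ is a twisted partial action.

 Put $\mu(a\delta_x)=au_x$. For $s\in S_x$ and $a\in A_{\rr(s)}$ this is $a\rho(s)$, and $a\mapsto a\rho(s)$ is a bijection $A_{\rr(s)}\to\pi\m(s)$ with inverse $v\mapsto v\rho(s)\m$. By~\eqref{eq-D}, $\mu$ maps $\cD_x\delta_x$ bijectively onto $j\m(x)$. It fixes $A$ pointwise, and
 $$
  \mu(a\delta_x\cdot b\delta_y)=au_xbu_x\m\cdot u_xu_yu_{xy}\m\cdot u_{xy}=au_x\cdot bu_y.
 $$
 So $\mu$ is the required equivalence.
\end{proof}

\section{From Sieben twisted modules to extensions}\label{sec-mod-ext}

An endomorphism $\varphi$ of $A$ is \emph{relatively invertible} if there are an endomorphism $\bar\varphi$ and $e\in E$ such that $\bar\varphi(\varphi(a))=ea$ and $\varphi(\bar\varphi(a))=\varphi(e)a$ for all $a\in A$, while $e$ and $\varphi(e)$ are the identities of $\bar\varphi(A)$ and $\varphi(A)$, respectively.

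\begin{defn}
 Let $S$ be an inverse semigroup. A \emph{Sieben twisted $S$-module structure} $\Lambda=(\alpha,\lambda,f)$ on $A$ consists of an isomorphism $\alpha:E(S)\to E$, by which we identify $E(S)$ with $E$, relatively invertible endomorphisms $\lambda_s$ of $A$ and elements $f(s,t)\in A_{\rr(st)}$, such that for all $s,t,p\in S$, $e\in E$ and $a\in A$:
 \begin{enumerate}
  \item[(M1)] $\lambda_e(a)=ea$;
  \item[(M2)] $\lambda_s(e)=ses\m$;
  \item[(M3)] $\lambda_s(\lambda_t(a))=f(s,t)\lambda_{st}(a)f(s,t)\m$;
  \item[(M4)] $f(s,e)=\rr(se)$ and $f(e,s)=\rr(es)$;
  \item[(M5)] $\lambda_s(f(t,p))f(s,tp)=f(s,t)f(st,p)$.
 \end{enumerate}
\end{defn}

Lausch's crossed product $A*_\Lambda S$ is the set of symbols $a\delta_s$, where $s\in S$ and $a\in A_{\rr(s)}$, with the product $a\delta_s\cdot b\delta_t=a\lambda_s(b)f(s,t)\delta_{st}$. This is well defined, since $\lambda_s(A_e)\subseteq A_{ses\m}$ by (M2).

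\begin{prop}\label{prop-Lausch}
 With $a\in A$ identified with $a\delta_{\rr(a)}$ and $\pi(a\delta_s)=s$, the crossed product $A*_\Lambda S$ is an extension of $A$ by $S$. The map $\rho(s)=\rr(s)\delta_s$ is an order-preserving transversal of $\pi$, and
 \begin{align}\label{eq-Lambda-rho}
  \lambda_s(a)=\rho(s)a\rho(s)\m,\qquad f(s,t)=\rho(s)\rho(t)\rho(st)\m.
 \end{align}
\end{prop}
\begin{proof}
 By (M3) and (M5), respectively, $(a\delta_s\cdot b\delta_t)\cdot c\delta_p$ and $a\delta_s\cdot(b\delta_t\cdot c\delta_p)$ are both equal to
 $$
  a\lambda_s(b)\lambda_s(\lambda_t(c))f(s,t)f(st,p)\delta_{stp}.
 $$
 By (M1) and (M4) we have $a\delta_{\rr(a)}\cdot b\delta_t=ab\delta_{\rr(a)t}$, so $A$ is identified with the subsemigroup $\pi\m(E)$. It contains all the idempotents, which therefore commute. If $v=a\delta_s$, then $b=v\rho(s\m)$ lies in $A_{\rr(s)}$, whence $v\cdot\rho(s\m)b\m\cdot v=\rr(s)v=v$. Thus $A*_\Lambda S$ is inverse and is an extension of $A$ by $S$. The product formula, with (M2) and (M4), gives
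 $$
  e\rho(s)=\rho(es),\qquad\rho(s)a=\lambda_s(a)\delta_{s\rr(a)}=\lambda_s(a)\rho(s),\qquad\rho(s)\rho(t)=f(s,t)\rho(st).
 $$
 The first equality shows that $\rho$ preserves the order. Multiplying the other two on the right by $\rho(s)\m$ and $\rho(st)\m$, respectively, we get~\eqref{eq-Lambda-rho}.
\end{proof}

\section{From twisted partial actions to twisted modules}\label{sec-act-mod}

Let $\Theta=(\theta,w)$ be a twisted partial action of $G$ on $A$.

\begin{defn}
 A \emph{base} of $\Theta$ is an inverse semigroup $S$ with $E(S)=E$, together with an idempotent pure epimorphism $\kappa:S\to G$, such that $E(\cD_x)=\rr(S_x)$ and $\theta_x(\dd(s))=\rr(s)$ for all $x\in G$ and $s\in S_x$.
\end{defn}

For example, the pair $(S,\kappa)$ of Section~\ref{sec-ext-act} is a base of the action constructed there. Replacing $s$ by $se$ in the definition, we get
\begin{align}\label{eq-base}
 \theta_x(\dd(s)e)=ses\m,\quad\text{and in particular}\quad\theta_x(\dd(s)\rr(t))=\rr(st).
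\end{align}

\begin{lem}\label{lem-base}
 The action $\Theta$ has a base. It is unique up to an isomorphism which fixes $E$ pointwise and commutes with the maps onto $G$.
\end{lem}
\begin{proof}
 The restriction $\tau_x\in\cI(E)$ of $\theta_x$ to idempotents is an isomorphism between ideals of $E$, so it takes principal ideals to principal ideals. By (P2), (P3) and Lemma~\ref{lem-mult} we have $\tau_x\tau_y\le\tau_{xy}$, and hence $\tau_{x\m}=\tau_x\m$ by (P1). Since principal ideals of $E$ are closed under intersection,
 $$
  S=\{(\tau_x|_{eE},x)\mid x\in G,\ e\in E(\cD_{x\m})\}
 $$
 is an inverse subsemigroup of $\cI(E)\times G$. Its elements with $x=1$ are exactly its idempotents $(\id_{eE},1)$, which we identify with the elements $e\in E$. Then $s=(\tau_x|_{eE},x)$ has $\dd(s)=e$ and $\rr(s)=\theta_x(e)$, so $S$ with its projection onto $G$ is a base.

 For any base, $s\mapsto(\rr(s),\kappa(s))$ is a bijection onto $\{(e,x)\mid e\in E(\cD_x)\}$ by Lemma~\ref{lem-compat}. By~\eqref{eq-base} it carries the product of $S$ to $(e,x)(e',y)=(\theta_x(\theta_x\m(e)e'),xy)$, which depends only on $\Theta$.
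\end{proof}

\begin{prop}\label{prop-Lambda}
 Let $(S,\kappa)$ be a base of $\Theta$. Then
 \begin{align}\label{eq-Lambda}
  \lambda_s(a)=\theta_x(\dd(s)a),\qquad f(s,t)=\rr(st)w_{x,y}\qquad(s\in S_x,\ t\in S_y)
 \end{align}
 define a Sieben twisted $S$-module structure $\Lambda^\Theta$ on $A$.
\end{prop}
\begin{proof}
 The formulas make sense, as $\dd(s)\in\cD_{x\m}$ and $\rr(st)\in\cD_x\cD_{xy}$. By Lemma~\ref{lem-mult}, $f(s,t)\in A_{\rr(st)}$ and $w_{x,y}$ acts on $\rr(st)A$ as $f(s,t)$. The endomorphism $\lambda_s$ is relatively invertible, with $\bar\lambda_s(a)=\theta_x\m(\rr(s)a)$ and $e=\dd(s)$. Axioms (M1), (M2) and (M4) follow at once from (P1), \eqref{eq-base} and (P4).

 By~\eqref{eq-base} we have $\theta_y(\dd(st))=\dd(s)\rr(t)$, so $\dd(s)\lambda_t(a)=\theta_y(\dd(st)a)$. Hence $\lambda_s(\lambda_t(a))=\theta_x(\theta_y(\dd(st)a))$, and (M3) is (P3) for the element $\dd(st)a$.

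 For $p\in S_z$ take $a=\dd(s)\rr(tp)$ in (P5). Then $aw_{y,z}=\dd(s)f(t,p)$ and $\theta_x(a)=\rr(stp)$. So the two sides of (P5) become $\lambda_s(f(t,p))f(s,tp)$ and $\rr(stp)f(s,t)f(st,p)=f(s,t)f(st,p)$, which is (M5).
\end{proof}

\begin{cor}\label{cor-converse}
 Every crossed product $A*_\Theta G$ is an admissible extension of $A$ by $G$. Hence an extension is equivalent to such a crossed product if and only if it is admissible.
\end{cor}
\noindent Indeed, let $\Lambda=\Lambda^\Theta$. By Lemma~\ref{lem-compat} the map $a\delta_s\mapsto a\delta_{\kappa(s)}$ is a bijection $A*_\Lambda S\to A*_\Theta G$. It fixes $A$, carries $\kappa\circ\pi$ to $j$, and preserves products, because $\theta_x(\theta_x\m(a)b)w_{x,y}=a\lambda_s(b)f(s,t)$ for $a\in A_{\rr(s)}$ and $b\in A_{\rr(t)}$. So the first claim follows from Proposition~\ref{prop-Lausch}. The second follows from Theorem~\ref{thrm-ext}, since $\pi$ and $\rho$ can be transported along an equivalence.

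\section{The correspondence between actions and modules}\label{sec-corr}

\begin{prop}\label{prop-bij}
 Let $S$ be an inverse semigroup with $E(S)=E$ and $\kappa:S\to G$ an idempotent pure epimorphism. Then $\Theta\mapsto\Lambda^\Theta$ is a bijection from the twisted partial actions of $G$ on $A$ with base $(S,\kappa)$ onto the Sieben twisted $S$-module structures on $A$ with $\alpha=\id_E$.
\end{prop}
\begin{proof}
 The base determines the ideals $\cD_x$. By~\eqref{eq-Lambda} and Lemma~\ref{lem-mult}, $\Lambda^\Theta$ determines $\theta_x$ on $A_{\dd(s)}$ and $w_{x,y}$ on $A_{\rr(st)}$ for all $s\in S_x$, $t\in S_y$. The former groups cover $\cD_{x\m}$, and the latter cover $\cD_x\cD_{xy}$ by (P2) and~\eqref{eq-base}. So the map is injective.

 Given $\Lambda$, Proposition~\ref{prop-Lausch} shows that $A*_\Lambda S$, with $j=\kappa\circ\pi$, is an admissible extension of $A$ by $G$. Let $\Theta$ be the action constructed from its transversal $\rho$ in the proof of Theorem~\ref{thrm-ext}. It has base $(S,\kappa)$, and comparing~\eqref{eq-theta-rho} and~\eqref{eq-w-rho} with~\eqref{eq-Lambda-rho} we see that $\Lambda^\Theta=\Lambda$.
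\end{proof}

Twisted partial actions $\Theta$ and $\Theta'$ of $G$ on $A$ are \emph{equivalent} if they have the same ideals $\cD_x$ and there are invertible multipliers $\e_x$ of $\cD_x$ such that
\begin{align}\label{eq-equiv-Theta}
 \theta'_x(a)=\e_x\theta_x(a)\e_x\m,\qquad\theta'_x(b)w'_{x,y}\e_{xy}=\e_x\theta_x(b\e_y)w_{x,y}
\end{align}
for $a\in\cD_{x\m}$ and $b\in\cD_{x\m}\cD_y$. Twisted $S$-module structures $\Lambda$ and $\Lambda'$ are \emph{equivalent} if $\alpha=\alpha'$ and there are $g(s)\in A_{\rr(s)}$ such that
\begin{align}\label{eq-equiv-Lambda}
 \lambda'_s(a)=g(s)\lambda_s(a)g(s)\m,\qquad f'(s,t)g(st)=g(s)\lambda_s(g(t))f(s,t)
\end{align}
for $a\in A$ and $s,t\in S$.

\begin{prop}\label{prop-equiv}
 Let $\Theta$ and $\Theta'$ have the same base $(S,\kappa)$. Then they are equivalent if and only if $\Lambda=\Lambda^\Theta$ and $\Lambda'=\Lambda^{\Theta'}$ are equivalent.
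\end{prop}
\begin{proof}
 Take any invertible multipliers $\e_x$ of the ideals $\cD_x$ and put
 \begin{align}\label{eq-g}
  g(s)=\rr(s)\e_x\qquad(s\in S_x).
 \end{align}
 By Lemma~\ref{lem-mult}, $g(s)\in A_{\rr(s)}$ and $\e_x$ acts on $\rr(s)A$ as $g(s)$. The elements of $\cD_{x\m}$ are the $\dd(s)a$ with $s\in S_x$ and $a\in A$, so the first conditions in~\eqref{eq-equiv-Theta} and~\eqref{eq-equiv-Lambda} say the same thing. Assume that they hold. The elements of $\cD_{x\m}\cD_y$ are the $b=\dd(s)\rr(t)a$ with $s\in S_x$, $t\in S_y$ and $a\in A$, and for them
 \begin{align*}
  \theta'_x(b)w'_{x,y}\e_{xy}&=\lambda'_s(a)\cdot f'(s,t)g(st),\\
  \e_x\theta_x(b\e_y)w_{x,y}&=g(s)\lambda_s(ag(t))f(s,t)=\lambda'_s(a)\cdot g(s)\lambda_s(g(t))f(s,t).
 \end{align*}
 For $a=\dd(s)$ the factor $\lambda'_s(a)=\rr(s)$ can be omitted. Hence the second conditions are equivalent as well.

 It remains to show that every $g$ satisfying~\eqref{eq-equiv-Lambda} has the form~\eqref{eq-g}. By (M1) and (M4), the second condition in~\eqref{eq-equiv-Lambda} for the pair $(e,s)$ reads $g(es)=g(e)g(s)$. Taking $s=e$ gives $g(e)=e$, so $g(es)=eg(s)$. Therefore, if $\rho$ is the transversal of Proposition~\ref{prop-Lausch}, then $\rho'(s)=g(s)\rho(s)$ is a second order-preserving transversal of $A*_\Lambda S\to S$. Lemma~\ref{lem-perm} provides permutations $u_x$ and $u'_x$ of the same set $Y$ for $\rho$ and $\rho'$. For $s\in S_x$ we have
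 $$
  g(s)=\rho'(s)\rho(s)\m\le u'_xu_x\m.
 $$
 By Remark~\ref{rem-perm-mult}, $\e_x=u'_xu_x\m$ is an invertible multiplier of $\cD_x$ satisfying~\eqref{eq-g}.
\end{proof}

Call twisted partial actions of $G$ and $G'$ on $A$ \emph{isomorphic} if $\theta_x=\theta'_{\nu(x)}$ and $w_{x,y}=w'_{\nu(x),\nu(y)}$ for some isomorphism $\nu:G\to G'$. Call twisted module structures over $S$ and $S'$ \emph{isomorphic} if $\alpha=\alpha'\circ\nu|_{E(S)}$, $\lambda_s=\lambda'_{\nu(s)}$ and $f(s,t)=f'(\nu(s),\nu(t))$ for some isomorphism $\nu:S\to S'$. These are the identifications made in~\cite[Section 9]{DK}.

\begin{thrm}[{\cite[Theorem 9.3]{DK}}]\label{thrm-corr}
 For any semilattice of groups $A$, the map $\Theta\mapsto\Lambda^\Theta$ induces a bijection from the isomorphism classes of twisted partial actions of groups on $A$ onto the isomorphism classes of Sieben twisted module structures on $A$ over $E$-unitary inverse semigroups. This bijection and its inverse both preserve equivalence.
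\end{thrm}
\begin{proof}
 The map on classes is well defined by Lemma~\ref{lem-base}. It is surjective by Proposition~\ref{prop-bij}, applied to $S\to S/\sigma$. If $\Lambda^\Theta$ and $\Lambda^{\Theta'}$ are isomorphic, we may choose bases $(S,\kappa)$ and $(S,\kappa')$ with the same $S$ so that $\Lambda^\Theta=\Lambda^{\Theta'}$. As $\ker\kappa=\sigma=\ker\kappa'$, there is an isomorphism $\nu:G\to G'$ with $\kappa'=\nu\circ\kappa$. After identifying $G'$ with $G$ by $\nu$, we get $\Theta=\Theta'$ from Proposition~\ref{prop-bij}.

 Equivalent actions agree on idempotents by Lemma~\ref{lem-mult}, so they have a common base. Equivalent modules have the same $S$ and $\alpha$, so they come from actions with a common base. In both cases Proposition~\ref{prop-equiv} applies.
\end{proof}

\end{document}
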